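\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Hh}{\overline{H}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Solutions of prescribed period for mean-field games]{Time-periodic solutions of prescribed period for viscous mean-field games systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
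Here, we study viscous quadratic mean-field game systems on the torus with a decreasing local coupling $f$. Cirant and Nurbekyan found a sequence of small time-periodic solutions when $-8\pi^2<f'(1)<-4\pi^2$. We prove that, in the whole range $f'(1)<-4\pi^2$, there is a non-stationary $T$-periodic solution for every $T$ larger than an explicit time $T_*$. Both $-4\pi^2$ and $T_*$ are optimal. The coupling may have a logarithmic singularity at zero, and its growth at infinity is arbitrary, apart from a single asymptotic behavior in dimension one. Furthermore, we find all bifurcation times and characterize the couplings that admit moving plane waves. Finally, for subquadratic couplings we construct standing waves of every large minimal period.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this note, we ask which decreasing couplings give rise to time-periodic solutions of a viscous mean-field game (MFG) system, and which periods occur.

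MFG systems were introduced by Lasry and Lions \cite{LL07} and by Huang, Malham\'e and Caines \cite{HMC06} to describe Nash equilibria in a continuum of identical agents. We consider the system
\begin{equation}\label{eq:main}
\begin{cases}
-u_t-\Delta u+\frac12|\nabla u|^2=f(m)+\Hh,\\
m_t-\Delta m-\div(m\nabla u)=0,\\
m>0,\quad \int_{\Tt^d}m(x,t)\,dx=1,\qquad (x,t)\in\Tt^d\times\Rr.
\end{cases}
\end{equation}
The unknowns are the value function $u$, the density of the agents $m$, and a constant $\Hh$. If the coupling $f$ is increasing, the Lasry--Lions uniqueness argument shows that $m\equiv1$ for every time-periodic solution. If $f$ is decreasing, the agents prefer crowded regions, and oscillations become possible.

Cirant \cite{Cir19} obtained oscillating solutions on finite time intervals. Next, Cirant and Nurbekyan \cite[Theorem 6.1]{CN18} applied bifurcation theory for potential operators to \eqref{eq:main}. For $-8\pi^2<f'(1)<-4\pi^2$, they found a sequence of non-stationary periodic solutions that converge to the constant one, and whose periods converge to
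\[
\overline T=\big(-f'(1)-4\pi^2\big)^{-1/2}.
\]
Their theorem does not show that any given number is a period. To our knowledge, it is still the best existence result for time-periodic solutions of \eqref{eq:main}.

Periodic solutions and traveling waves are also known for other models: first-order systems \cite{GS18,CC21,Ni24}, and systems with nonlocal interactions \cite{YMMS12,PR20,GH24}. The possibility of obtaining periodic solutions on the torus from traveling waves is pointed out in \cite{Cir19}. In the opposite direction, Cirant and Porretta \cite{CP21} proved uniqueness and turnpike results for mildly non-monotone couplings.

Our main result, Theorem \ref{thm:main}, is global. Suppose that $f$ is decreasing, has at most a logarithmic singularity at zero, and satisfies $f'(1)<-4\pi^2$. Then \eqref{eq:main} has a non-stationary $T$-periodic solution for \emph{every}
\[
T>T_*=\min\left\{\frac{1}{|k|\sqrt{-f'(1)-4\pi^2|k|^2}}:\ k\in\Zz^d,\ 0<4\pi^2|k|^2<-f'(1)\right\}.
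\]
For $d\ge2$ we need no condition at infinity. For $d=1$ we exclude only $f(m)\sim-\frac{3\pi^2}{2}m^2$, a case that we leave open. Note that $T_*\le\overline T$, with equality in the range of \cite{CN18}. Furthermore, $T$ can be taken as the minimal period for all subquadratic and all superquadratic couplings.

Neither threshold can be improved. Given the value $f'(1)<-4\pi^2$ and $T<T_*$, there is a coupling with no non-stationary $T$-periodic solution: Theorem \ref{thm:Tsharp}. For $f=-a\log m$ in any dimension, and for $f=-am$ in dimension one, non-stationary periodic solutions exist if and only if $a>4\pi^2$: Corollary \ref{crl:iff}.

Additionally, we determine all bifurcation times for an arbitrary smooth $f$ in Theorem \ref{thm:bifu}, which contains the theorem of \cite{CN18}. We give a necessary and sufficient condition for the existence of moving plane waves in Theorem \ref{thm:criterion}. In Theorem \ref{thm:standing} we construct periodic solutions that are not traveling waves.

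Our main tool is a parametrization of plane waves by the minimum and the maximum of the density. It reduces \eqref{eq:main} to two equations in two real unknowns, which we solve by a winding number argument. We control large amplitudes through Abel's integral equation, as in the classical recovery of a potential from its period function \cite[\S12]{LaLi}.

The rest of the note proceeds in this order. Section \ref{sec:notation} fixes the notation, and Section \ref{sec:existence} contains the main theorem. In Section \ref{sec:sharp} we prove that the thresholds are optimal. Sections \ref{sec:criterion} and \ref{sec:standing} treat the criterion for plane waves and the standing waves, respectively.

\section{Notation and assumptions}\label{sec:notation}

We write $\Tt^d=\Rr^d/\Zz^d$, and we always assume that $f\in C^\infty((0,\infty))$. A \emph{$T$-periodic solution} is a classical solution of \eqref{eq:main} with $u$ and $m$ both $T$-periodic in $t$. Such solutions are smooth by parabolic regularity. A solution is \emph{non-stationary} if $m_t\not\equiv0$, and then its \emph{minimal period} is that of $m$. The average of a periodic function over a period, in all its variables, is $\av{\cdot}$.

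For the global results we use the following hypothesis.

\begin{hyp}\label{hyp}
The coupling $f$ is strictly decreasing, and there is $C>0$ such that $f(m)\le C(1+|\log m|)$ for $0<m\le1$.
\end{hyp}

We set $g=-f$ and $a=g'(1)$, and we let $G$ be a primitive of $g$. Its divided differences $G[p,q]$ and $G[p,s,q]$ are smooth symmetric functions of positive arguments, and $G[1,1,1]=a/2$. Under Assumption \ref{hyp} we take
\[
G(s)=\int_0^sg(z)\,dz,\qquad \gamma(s)=\frac{G(s)}{s}.
\]
Then $G$ is strictly convex, $\gamma'>0$, and $\gamma(s)\ge-C(2+|\log s|)$ for $s\le1$.

We call $k\in\Zz^d$ \emph{unstable} if $0<4\pi^2|k|^2<a$. For such $k$ we put
\[
T_k=\frac1{|k|\sqrt{a-4\pi^2|k|^2}},
\]
so that $T_*=\min_kT_k$. Finally, the Hopf--Cole transformation $\phi=e^{-u/2}$, $\psi=m/\phi$ (see, e.g., \cite{USG19}) turns the differential equations in \eqref{eq:main} into
\begin{equation}\label{eq:HC}
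-2(\phi_t+\Delta\phi)=(g(m)-\Hh)\phi,\qquad 2(\psi_t-\Delta\psi)=(g(m)-\Hh)\psi,\qquad m=\phi\psi.
\end{equation}

\section{Existence of solutions with a prescribed period}\label{sec:existence}

In this section, we prove our main result.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{hyp} holds and $f'(1)<-4\pi^2$. If $d=1$, suppose also that $f(m)/m^2$ does not converge to $-3\pi^2/2$ as $m\to\infty$. Then, for every $T>T_*$, system \eqref{eq:main} has a non-stationary $T$-periodic solution.

Moreover, the solution can be chosen with minimal period $T$ if $f(m)/m^2$ tends to $0$ or to $-\infty$, and also if $d\ge2$ and $f(m)/m^2$ has any limit.
\end{theorem}

The proof combines two constructions, Propositions \ref{prp:waves} and \ref{prp:conc}.

\subsection{Reduction to two scalar equations}\label{sub:reduction}

In this subsection $f$ is any smooth function. A \emph{plane wave} with speed $c\ge0$ is a solution of the form
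\[
(u,m)=(U,M)(y),\qquad y=\frac{k\cdot x}{|k|}-ct,\qquad k\in\Zz^d\setminus\{0\},
\]
where $M$ has minimal period $L=1/|k|$ and $U$ is $L$-periodic. We call $L$ the \emph{wavelength}. If $c>0$ we call the wave \emph{moving}. It is then a non-stationary solution with minimal period $L/c$.

For a plane wave the Fokker--Planck equation reads $cM+M'+MU'=j$, with $j$ constant. This determines a periodic $U$ if and only if
\begin{equation}\label{eq:speed}
c=j\av{1/M}.
\end{equation}
The Hamilton--Jacobi equation becomes
\begin{equation}\label{eq:ODE}
\frac{M''}{M}+\frac{j^2-M'^2}{2M^2}+g(M)=\Lambda,\qquad \Lambda=\Hh+\frac{c^2}2.
\end{equation}
Multiplying by $M'$ and integrating, we see that \eqref{eq:ODE} is equivalent to
\begin{equation}\label{eq:first}
M'^2=P(M),\quad M''=\tfrac12P'(M),\qquad P(s)=j^2+2Es+2\Lambda s^2-2sG(s),
\end{equation}
for some $E\in\Rr$. Let $p=\min M$ and $q=\max M$. The chord of $G$ over $[p,q]$ exceeds $G(s)$ by $(s-p)(q-s)G[p,s,q]$. Hence the functions $P$ in \eqref{eq:first} that vanish at $p$ and $q$ are precisely
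\begin{equation}\label{eq:P}
P(s)=(s-p)(q-s)\big(K(s)-\beta\big),\qquad K(s)=2sG[p,s,q],\qquad \beta=\frac{j^2}{pq}.
\end{equation}

We now take $p,q>0$ and $\beta$ as parameters, allowing $p=q$ and $\beta<0$. Put $s(\vartheta)=\frac{p+q}2+\frac{q-p}2\cos\vartheta$. For $\beta<\min_\vartheta K(s(\vartheta))$ we define the \emph{profile}
\[
M_{p,q,\beta}(y)=s(\vartheta(y)),\qquad\text{where}\quad \vartheta'=\sqrt{K(s(\vartheta))-\beta},\quad\vartheta(0)=0.
\]
It has the period
\[
\ell(p,q,\beta)=\int_0^{2\pi}\frac{d\vartheta}{\sqrt{K(s(\vartheta))-\beta}}.
\]
If $p<q$, this period is minimal, $M'^2=P(M)$, $M''=\frac12P'(M)$, and
\begin{equation}\label{eq:levels}
\int_0^{\ell}\chi(M)\,dy=2\int_p^q\frac{\chi(s)}{\sqrt{P(s)}}\,ds
\end{equation}
for all bounded measurable $\chi$. Conversely, every non-constant periodic solution of \eqref{eq:first} is a translate of a profile. Indeed, by ODE uniqueness $P$ has no double zero in $[p,q]$, so $\beta<\min K$.

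We have $\partial_\beta\ell>0$, and $\ell\to0$ as $\beta\to-\infty$. Also $\ell\to\infty$ as $\beta\uparrow\min K$, because $K(s(\vartheta))-\min K$ vanishes at least to second order at a minimum point. Thus, for a fixed $L$, the equation $\ell(p,q,\beta)=L$ defines a smooth function $\beta(p,q)$ on $(0,\infty)^2$. With $M=M_{p,q,\beta(p,q)}$ we define the smooth symmetric functions
\[
\mu(p,q)=\av{M},\qquad \sigma(p,q)=pq\,\beta(p,q)\av{1/M}^2.
\]
Note that
\begin{equation}\label{eq:corner}
\mu(p,p)=p,\qquad \sigma(1,1)=a-4\pi^2/L^2.
\end{equation}
In view of \eqref{eq:speed} and \eqref{eq:P}, we have proved the following lemma.

\begin{lemma}\label{lem:reduction}
Up to translations, the densities of plane waves with wavelength $L$ and speed $c$ are the profiles $M_{p,q,\beta(p,q)}$ with $p<q$, $\mu(p,q)=1$ and $\sigma(p,q)=c^2$.
\end{lemma}

\subsection{Plane waves with a prescribed speed}

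For the rest of this section Assumption \ref{hyp} is in force. In particular, $K>0$ on $[p,q]$ when $p<q$.

\begin{proposition}\label{prp:waves}
Let $k\in\Zz^d\setminus\{0\}$, $L=1/|k|$ and $c>0$. There is a plane wave with wavelength $L$ and speed $c$ in each of the following cases:
\begin{enumerate}
\item[(a)] $c^2<a-4\pi^2/L^2$ and $\liminf_{s\to\infty}G(s)/s^3<\pi^2/(2L^2)$;
\item[(b)] $c^2>a-4\pi^2/L^2$ and $\limsup_{s\to\infty}G(s)/s^3>\pi^2/(2L^2)$.
\end{enumerate}
\end{proposition}

We need to control $\mu$ and $\sigma$ for small $p$ and for large $q$. For that, we compare $P$ with
\[
P_0(s)=2s^2\big(\gamma(q)-\gamma(s)\big).
\]
The chord of $G$ over $[p,q]$ lies below the line $s\mapsto s\gamma(q)$. Therefore,
\begin{equation}\label{eq:upper}
P\le P_0\quad\text{on }[p,q],\quad\text{if }\beta\ge0.
\end{equation}

\begin{lemma}\label{lem:smallp}
Let $q_0\ge1$. Then $\ell(p,q,0)\to\infty$ as $p\to0$, uniformly for $q\in[1,q_0]$. Consequently, $\beta(p,q)<0$ for all small $p$ and all $q\in[1,q_0]$.
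\end{lemma}

\begin{proof}
By \eqref{eq:levels}, \eqref{eq:upper} and the lower bound on $\gamma$,
\[
\ell(p,q,0)\ge\frac1{C(q_0)}\int_p^1\frac{ds}{s\sqrt{1+|\log s|}}\longrightarrow\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:largeq}
In case {\rm(a)}, there is $q_0>1$ such that $\mu(p,q_0)>1$ whenever $p\le1$ and $\sigma(p,q_0)=c^2$.

In case {\rm(b)}, there is $q_0>1$ such that $\sigma(1,q_0)>c^2$, and $\mu(p,q_0)<1$ whenever $p\le1$ and $\sigma(p,q_0)=c^2$.
\end{lemma}

\begin{proof}
For $q>1$ let
\[
\mathcal M(q)=2\int_1^q\frac{s\,ds}{\sqrt{P_0(s)}}=\sqrt2\int_1^q\frac{ds}{\sqrt{\gamma(q)-\gamma(s)}}.
\]
Tonelli's theorem and the identity $\int_x^y((y-r)(r-x))^{-1/2}dr=\pi$ give
\begin{equation}\label{eq:Abel}
\int_1^q\frac{\mathcal M(z)\gamma'(z)}{\sqrt{\gamma(q)-\gamma(z)}}\,dz=\sqrt2\,\pi(q-1).
\end{equation}

\emph{Case} (a). If $\mathcal M\le L$ everywhere, then \eqref{eq:Abel} yields $\gamma(q)-\gamma(1)\ge\frac{\pi^2}{2L^2}(q-1)^2$ for all $q>1$, contrary to (a). So $\mathcal M(q_0)>L$ for some $q_0$. If $p\le1$ and $\sigma(p,q_0)\ge0$, then \eqref{eq:levels} and \eqref{eq:upper} give $L\mu(p,q_0)\ge\mathcal M(q_0)>L$.

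\emph{Case} (b). Here $\gamma(q)\to\infty$. Choose $L'<L$ with $\limsup G(s)/s^3>\pi^2/(2L'^2)$. If $\mathcal M\ge L'$ on some half-line $[z_0,\infty)$, then \eqref{eq:Abel} yields $\gamma(q)-\gamma(z_0)\le\frac{\pi^2}{2L'^2}(q-1)^2$ for $q>z_0$, which is impossible. Hence there are $q_n\to\infty$ with $\mathcal M(q_n)\le L'$.

We claim that, for large $n$, we have $\av M<1$ for every profile $M=M_{p,q_n,\beta}$ such that
\begin{equation}\label{eq:class}
p\le1,\qquad\beta\ge0,\qquad\ell(p,q_n,\beta)\ge L,\qquad j\av{1/M}\le c,
\end{equation}
where $j=\sqrt{pq_n\beta}$. The claim implies the lemma with $q_0=q_n$. The statement on $\mu$ is immediate. If $\sigma(1,q_n)\le c^2$, then $p=1$ and $\beta=\max\{\beta(1,q_n),0\}$ satisfy \eqref{eq:class}. This contradicts the claim, since $M\ge1$.

To prove the claim, we write $q=q_n$ and introduce
\[
B(s)=qG[s,q]-G(q)=\frac{q}{q-s}\big(s\gamma(q)-G(s)\big),\qquad0<s<q.
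\]
This function is positive and increasing. As $n\to\infty$, we have $B(s)/\gamma(q)\to s$ uniformly on $(0,10]$, and $B'(s)/\gamma(q)\to1$ uniformly on compact subsets of $(0,10]$. Since $B(s)-B(p)=q(s-p)G[p,s,q]$, we have
\begin{equation}\label{eq:PB}
P(s)=\frac{q-s}{q}\Big(2s\big(B(s)-B(p)\big)-\frac{j^2}p(s-p)\Big),\qquad P_0(s)=\frac{q-s}q\,2sB(s).
\end{equation}
For $q>2$, the inequality $P(2p)>0$ reads $j^2<4p(B(2p)-B(p))$. Hence $B(p)+j^2/(2p)\le2B(2p)$, and
\begin{equation}\label{eq:lower}
P(s)\ge\Big(1-\frac{2B(2p)}{B(s)}\Big)P_0(s),\qquad p<s<q.
\end{equation}
Suppose that the claim fails along a subsequence, for parameters $p_n,\beta_n$ and periods $\ell_n\ge L$. We may assume that $p_n\to p_\infty\in[0,1]$.

First, let $p_\infty=0$, and fix $0<\delta<1-L'/L$. By \eqref{eq:lower}, $P\ge(1-o(1))P_0$ on $[\delta,q]$. Splitting the range of $M$ at the levels $\delta$ and $1$, we get
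\[
\av M\le\delta+\frac{1+o(1)}{\ell_n}\Big(\frac{\sqrt2}{\sqrt{\gamma(q)-\gamma(1)}}+\mathcal M(q)\Big)\le\delta+\frac{L'}L+o(1).
\]
The right-hand side is less than $1$ for large $n$, a contradiction.

Next, let $p_\infty>0$. By \eqref{eq:lower}, $P\ge P_0/4$ on $[10,q]$ for large $n$. So, within one period,
\[
|\{M\ge10\}|\le\tfrac1{10}\cdot2\mathcal M(q)\le L/5.
\]
Thus $\av{1/M}\ge\frac45\cdot\frac1{10}$, and $j$ is bounded by \eqref{eq:class}. Then \eqref{eq:PB} gives $P(s)\ge p_\infty\gamma(q)(s-p_n)$ on $[p_n,10]$ for large $n$. By \eqref{eq:levels}, $|\{M\le10\}|\to0$. Therefore $L\le\ell_n\le L/5+o(1)$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:waves}]
Take $q_0$ from Lemma \ref{lem:largeq}. By Lemma \ref{lem:smallp}, there is $p_0<1$ such that $\sigma(p_0,\cdot)<0$ on $[1,q_0]$. On the rectangle $[p_0,1]\times[1,q_0]$ consider the complex-valued function
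\[
\Psi=(\mu-1)+i(\sigma-c^2).
\]
By \eqref{eq:corner}, $\Psi(1,1)\neq0$. Hence, by Lemma \ref{lem:reduction}, it suffices to find a zero of $\Psi$. Suppose there is none, so that $\Psi$ has a continuous argument $\theta$ on the rectangle. Observe that
\[
\operatorname{Re}\Psi\le0\ \text{ on }\{q=1\},\qquad\operatorname{Re}\Psi\ge0\ \text{ on }\{p=1\},\qquad\operatorname{Im}\Psi<0\ \text{ on }\{p=p_0\}.
\]

In case (a) we may take $\theta(1,1)=\pi/2$. Along the side $q=1$ we have $\theta\in[\pi/2,3\pi/2]$, so $\theta(p_0,1)>\pi$. On the other three sides $\Psi$ avoids the negative real axis, by Lemma \ref{lem:largeq}. Following them from $(1,1)$ gives $\theta(p_0,1)<\pi$, a contradiction.

In case (b) we may take $\theta(1,1)=-\pi/2$. Along the side $p=1$ we have $|\theta|\le\pi/2$, so $\theta(1,q_0)>0$ by Lemma \ref{lem:largeq}. On the other three sides $\Psi$ avoids the positive real axis. Following them gives $\theta(1,q_0)<0$, a contradiction.
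\end{proof}

\subsection{Concentrating waves}

Plane waves leave one growth rate uncovered. For $d\ge2$ we treat it with a moving lattice of narrow peaks. Stationary concentrating solutions of prescribed mass were constructed in \cite{PPVV21}. The next result requires no condition on $f'(1)$.

\begin{proposition}\label{prp:conc}
Suppose that Assumption \ref{hyp} holds and $g(s)/s^\alpha\to b\in(0,\infty)$ as $s\to\infty$, where $\alpha>2/d$. Then every $T>0$ is the minimal period of a solution of \eqref{eq:main}.
\end{proposition}

\begin{proof}
A solution on a torus of lower dimension is also a solution on $\Tt^d$. So we may assume that $d$ is the least integer with $\alpha d>2$, and then $\alpha(d-2)<2$.

We use the following facts \cite{We85,Kw89}; see also \cite[Lemma 2.1]{CGNT07}. The equation $-\Delta R+R=R^{1+2\alpha}$ has a positive radial solution on $\Rr^d$ that decays exponentially, together with its gradient. The kernels in $L^2(\Rr^d)$ of
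\[
\mathcal L_+=-\Delta+1-(1+2\alpha)R^{2\alpha},\qquad\mathcal L_-=-\Delta+1-R^{2\alpha}
\]
are spanned by $\partial_1R,\dots,\partial_dR$ and by $R$, respectively. Furthermore, a direct computation shows that $S=\frac1{2\alpha}R+\frac12z\cdot\nabla R$ satisfies
\begin{equation}\label{eq:S}
\mathcal L_+S=-R,\qquad\int RS=\Big(\frac1{2\alpha}-\frac d4\Big)\int R^2\ne0.
\end{equation}

\emph{Step 1: rescaling.} For a large integer $N$ we define $h,\nu,l,\epsi>0$ by
\[
2\nu^2=bh^\alpha,\qquad \nu=Nl,\qquad l^d=h\int R^2,\qquad\epsi=\frac1{NT\nu}.
\]
Since $\alpha d>2$, we have $h,\nu,l\to\infty$ and $\epsi\to0$ as $N\to\infty$. Let $X_N$ be the space of continuous $l\Zz^d$-periodic functions with the norm $\|\cdot\|_{L^\infty}+\|\cdot\|_{L^2(Q_N)}$, where $Q_N=[-l/2,l/2]^d$. We write $\check\varphi(z)=\varphi(-z)$.

The functions $g_N(s)=(g(hs)+\nu)_+/(2\nu^2)$ extend continuously to $[0,\infty)$. They are nonnegative and monotone, so their convergence to $s^\alpha$ is uniform on bounded sets. We look for $(\varphi,\tau)\in X_N\times\Rr$ such that
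\begin{equation}\label{eq:rescaled}
-\Delta\varphi+\epsi\partial_1\varphi+(1+\tau)\varphi=g_N(\varphi_+\check\varphi_+)\varphi_+,\qquad\int_{Q_N}\varphi\check\varphi=\int R^2.
\end{equation}
If also $\varphi>0$ and $g(h\varphi\check\varphi)>-\nu$, then
\begin{equation}\label{eq:ansatz}
\phi=\sqrt h\,\varphi(z),\qquad\psi=\sqrt h\,\check\varphi(z),\qquad z=\nu x-\frac{lt}{T}e_1,
\end{equation}
is a smooth $T$-periodic solution of \eqref{eq:HC} on $\Tt^d$, with $\int\phi\psi\,dx=1$ and $\Hh=2\nu^2(1+\tau)-\nu$.

\emph{Step 2: the linearized operator.} The operator $\mathcal G_\epsi=(1-\Delta+\epsi\partial_1)^{-1}$ is the convolution with a probability density on $\Rr^d$. This density has an integrable gradient and depends continuously on $\epsi$ in $L^1$. Hence $\mathcal G_\epsi$ is compact on $X_N$, $\|\mathcal G_\epsi\|\le1$, and $\|\mathcal G_\epsi-\mathcal G_0\|\to0$ as $N\to\infty$.

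Let $\chi$ be a radial cutoff function that is supported in $\{|z|<1/2\}$ and equals $1$ near $0$. Let $R_N\in X_N$ be the periodic extension of $\chi(z/l)R(z)$. Then $\|R_N-\mathcal G_0R_N^{1+2\alpha}\|\to0$. On $X_N\times\Rr$ we define
\[
\mathcal D_N(\xi,\tau)=\Big(\xi-\mathcal G_0\big[R_N^{2\alpha}\big((1+\alpha)\xi+\alpha\check\xi\big)-\tau R_N\big],\ 2\int_{Q_N}R_N\xi\Big).
\]
We claim that $\mathcal D_N$ has a uniformly bounded inverse for large $N$. It is a compact perturbation of the identity. So, if the claim fails, then along a subsequence there are $(\xi_N,\tau_N)$ of norm one with $\mathcal D_N(\xi_N,\tau_N)\to0$.

By the Arzel\`a--Ascoli theorem we may assume that $\tau_N\to\tau$, and that $\xi_N\to\xi\in L^2\cap L^\infty(\Rr^d)$ locally uniformly. The even and odd parts of $\xi$ satisfy
\[
\mathcal L_+\xi_e=-\tau R,\qquad\mathcal L_-\xi_o=0,\qquad\int R\xi_e=0.
\]
Therefore $\xi_o=0$ and $\xi_e=\tau S$. By \eqref{eq:S}, $\tau=0$ and $\xi=0$. The decay of $R$ now gives $\|R_N^{2\alpha}\xi_N\|\to0$. The first component of $\mathcal D_N$ then shows that $\|\xi_N\|\to0$, a contradiction.

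\emph{Step 3: the fixed point.} With $\varphi=R_N+\xi$, system \eqref{eq:rescaled} reads $\mathcal F_N(\xi,\tau)=0$, where
\[
\mathcal F_N(\xi,\tau)=\Big(\varphi-\mathcal G_\epsi\big[g_N(\varphi_+\check\varphi_+)\varphi_+-\tau\varphi\big],\ \int_{Q_N}\varphi\check\varphi-\int R^2\Big).
\]
Let $\delta=\min\{1,2\alpha\}$. For real numbers $\rho\ge0$, $v$ and $w$ in a bounded set,
\[
\big|(\rho+v)_+^{1+\alpha}(\rho+w)_+^\alpha-\rho^{1+2\alpha}-\rho^{2\alpha}((1+\alpha)v+\alpha w)\big|\le C(|v|+|w|)^{1+\delta}.
\]
This follows from Taylor's formula if $|v|+|w|\le\rho/2$, and from bounding each term otherwise. Hence, on the ball of radius $r<1$ in $X_N\times\Rr$,
\[
\|(\mathcal F_N-\mathcal D_N)(\xi,\tau)\|\le Cr^{1+\delta}+o(1)\qquad\text{as }N\to\infty.
\]
Fix a small $r$. For large $N$, the compact continuous map $\mathcal D_N^{-1}(\mathcal D_N-\mathcal F_N)$ sends this ball into itself. By Schauder's theorem it has a fixed point, which solves \eqref{eq:rescaled}.

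\emph{Step 4: conclusion.} The right-hand side of the equation in \eqref{eq:rescaled} is nonnegative and $1+\tau>0$, so $\varphi\ge0$. Moreover, $\varphi(0)\ge R(0)/2$, and $\varphi$ solves a linear equation whose coefficients are bounded uniformly in $N$. Harnack's inequality along a chain of unit balls gives $\varphi\ge e^{-Cl}$. By Assumption \ref{hyp}, $g(h\varphi\check\varphi)\ge-C'l$, and this exceeds $-\nu$ once $N>C'$. Thus \eqref{eq:ansatz} is a solution.

Finally, $\|\varphi\check\varphi-R_N^2\|_{L^1(Q_N)}\le Cr$. So the slab $|z_1|<l/8$ carries more than half of $\int_{Q_N}\varphi\check\varphi$. Hence $\varphi\check\varphi$ cannot have a period $l/n$, $n\ge2$, in $z_1$. The minimal period in time is therefore $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T>T_*$, and choose $k$ with $T_k=T_*$.

If $\liminf G(s)/s^3<\pi^2|k|^2/2$, we apply Proposition \ref{prp:waves}(a) with $L=1/|k|$ and $c=L/T$. The resulting wave has minimal period $T$.

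If $\limsup G(s)/s^3>\pi^2/2$, we apply Proposition \ref{prp:waves}(b) with $L=1$ and $c=n/T$, for a large integer $n$. The resulting wave has minimal period $T/n$, so it is $T$-periodic.

In the remaining case, $|k|=1$ and $G(s)/s^3\to\pi^2/2$. By convexity, $G[s-\delta s,s]\le g(s)\le G[s,s+\delta s]$ for $0<\delta<1$. Letting $s\to\infty$ and then $\delta\to0$, we get $g(s)/s^2\to3\pi^2/2$. By hypothesis $d\ge2$, and Proposition \ref{prp:conc} applies with $\alpha=2$.

We turn to the last assertion. If $g(s)/s^2\to0$, we are in the first case above. If $g(s)/s^2\to\infty$, we use Proposition \ref{prp:waves}(b) with $L=1/n$, $4\pi^2n^2>a$, and $c=L/T$. If the limit is finite and positive and $d\ge2$, we use Proposition \ref{prp:conc}.
\end{proof}

\begin{remark}
For $d=1$ we have $T_2\le T_1$ when $a\ge20\pi^2$. So the proof uses the extra hypothesis only for $4\pi^2<a<20\pi^2$. We do not know whether it can be removed in that range. The excluded couplings still have non-stationary periodic solutions, by Theorem \ref{thm:bifu} below.
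\end{remark}

\section{Optimality of the thresholds}\label{sec:sharp}

In this section, we show that neither $T_*$ nor $-4\pi^2$ can be improved in Theorem \ref{thm:main}.

\subsection{The threshold for the period}

We call $T>0$ a \emph{bifurcation time} if there are non-stationary $\tau_n$-periodic solutions with $\tau_n\to T$ and $m_n\to1$ uniformly.

\begin{theorem}\label{thm:bifu}
For any smooth $f$, the bifurcation times are exactly the numbers $NT_k$, where $N\ge1$ is an integer and $k$ is unstable. In particular, they exist if and only if $f'(1)<-4\pi^2$. For every unstable $k$, a smooth curve of moving plane waves emanates from the constant solution, and their minimal periods tend to $T_k$.
\end{theorem}

\begin{theorem}\label{thm:Tsharp}
Let $a>4\pi^2$ and $0<T<T_*$. There is a bounded coupling that satisfies Assumption \ref{hyp} and $f'(1)=-a$, and for which all $T$-periodic solutions are stationary.
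\end{theorem}

Both proofs use a linearization in time. For a $T$-periodic function $Y$, we denote by $\widehat Y(k,N)$ its coefficient along $e^{2\pi i(k\cdot x+Nt/T)}$. We put $\lambda=4\pi^2|k|^2$ and $\omega=2\pi N/T$.

\begin{lemma}\label{lem:linear}
Consider non-stationary $\tau_n$-periodic solutions for smooth couplings $f_n=-g_n$, with $\tau_n\to T>0$. Suppose that the oscillation of $g_n(m_n)$ tends to zero and that $g_n'(m_n)$ is uniformly bounded. Then $g_n'(m_n)$ has a $T$-periodic weak-$*$ limit point $b$, and there is a continuous $T$-periodic $Y\not\equiv0$ such that
\begin{equation}\label{eq:linear}
\widehat Y(k,0)=0,\qquad(\lambda^2+\omega^2)\widehat Y(k,N)=\lambda\,\widehat{bY}(k,N)\qquad\text{for all }k,N.
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{eq:HC}, normalized by $\max\phi_n=1$. Evaluating the first equation at the extrema of $\phi_n$ shows that $g_n(m_n)-\Hh_n$ vanishes somewhere. So it tends to zero uniformly. By parabolic $W^{2,1}_r$ estimates, $\phi_n$ and $\psi_n/\max\psi_n$ converge along a subsequence to periodic solutions of the backward and forward heat equations. Both limits equal $1$. The mass constraint then gives $\psi_n\to1$ uniformly.

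Let $(A_n,B_n)$ be $(\partial_t\phi_n,\partial_t\psi_n)$ divided by its supremum norm. We differentiate \eqref{eq:HC} in $t$ and apply the same estimates. Along a subsequence, $(A_n,B_n)$ converges locally uniformly to a $T$-periodic pair $(A,B)\ne0$ with zero time averages, and
\[
-2(A_t+\Delta A)=b\,(A+B)=2(B_t-\Delta B).
\]
Then $Y=A+B$ satisfies \eqref{eq:linear}. If $Y\equiv0$, then $A$ and $B$ are constant, hence zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bifu}]
If $T$ is a bifurcation time, Lemma \ref{lem:linear} applies with $b\equiv a$. So $\omega^2=\lambda(a-\lambda)$ for some $k$ and some $N\ne0$. This means that $k$ is unstable and $T=|N|T_k$.

Conversely, let $k$ be unstable and $L=1/|k|$. By symmetry and \eqref{eq:corner}, $\partial_p\mu=\partial_q\mu=1/2$ at $(1,1)$. Hence, near this point, $\{\mu=1\}$ is a smooth curve $p=p(q)$ with $p'(1)=-1$. Along it, $\sigma$ is close to $a-4\pi^2|k|^2>0$. For $q>1$, Lemma \ref{lem:reduction} gives moving plane waves with minimal period $L/\sqrt\sigma$, which tends to $T_k$ as $q\to1$. They also have the periods $NL/\sqrt\sigma$.
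\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tsharp}]
Let $g_n(s)=\frac an\tanh(n(s-1))$. Suppose that every coupling $-g_n$ has a non-stationary $T$-periodic solution. Then Lemma \ref{lem:linear} applies, with $0\le b\le a$. Since $T<T_*$, we have $a\lambda<\lambda^2+\omega^2$ for all $k$ and all $N\neq0$. So $a|\widehat Y|<|\widehat{bY}|$ wherever $\widehat Y\ne0$. Parseval's identity gives $a\|Y\|_{L^2}<\|bY\|_{L^2}\le a\|Y\|_{L^2}$, a contradiction.
\end{proof}

\subsection{The threshold for the coupling}

The next theorem excludes solutions of any amplitude and any period. Its proof uses the convexity of entropies along the flow, as in \cite{GSe18,Con19}, and the argument of \cite{EY87} for the logarithmic Sobolev inequality on the circle. Part (i) is a direct combination of these ideas, and we claim no priority for it; focusing logarithmic couplings are also the subject of the recent preprint \cite{Lam26}.

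\begin{theorem}\label{thm:Liouville}
Every periodic solution of \eqref{eq:main} has $m\equiv1$ in each of the following cases:
\begin{enumerate}
\item[(i)] $-sf'(s)\le4\pi^2$ for all $s>0$;
\item[(ii)] $d=1$, and there is $\kappa\in[0,1]$ with $-sf'(s)\le4\pi^2(\kappa s+1-\kappa)$ for all $s>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with an inequality for smooth functions $m=e^w$ on $\Tt$. Given $n,r\ge0$, the variable $z$ with $dz=m^rdx$ runs over a circle of length $\int m^r$. The function $\zeta=m^{(n+r)/2}w_x$ satisfies $\int\zeta\,dz=0$. Wirtinger's inequality in $z$ and the identity $\int m^nw_x^2w_{xx}=-\frac n3\int m^nw_x^4$ give
\begin{equation}\label{eq:Wirt}
\begin{split}
\frac{4\pi^2}{(\int m^r)^2}\int m^{n+2r}w_x^2&\le\int m^n\Big(w_{xx}+\frac{n+r}2w_x^2\Big)^2\\
&=\int m^nw_{xx}^2+\frac{(n+r)(3r-n)}{12}\int m^nw_x^4.
\end{split}
\end{equation}

Now consider a periodic solution, and put
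\[
w=\log m,\quad v=-\nabla(u+w),\quad Z=\Delta w+\tfrac12|\nabla w|^2+g(m),\quad D=\partial_t+v\cdot\nabla.
\]
System \eqref{eq:main} gives $m_t+\div(mv)=0$ and $Dv=-\nabla Z$. Since $\nabla v$ is symmetric,
\[
Dw=-\div v,\qquad D(Dw)=\Delta Z+|\nabla v|^2.
\]
Also $\av{m\,D\xi}=0$ for every smooth periodic $\xi$.

(i) Taking $\xi=Dw$, we get $\av{m\Delta Z}\le0$. We have $m\nabla(\Delta w+\frac12|\nabla w|^2)=\div(m\nabla^2w)$. So integration by parts yields
\[
\av{m|\nabla^2w|^2}\le\av{m^2g'(m)|\nabla w|^2}\le4\pi^2\av{m|\nabla w|^2}.
\]
On the other hand, \eqref{eq:Wirt} with $n=1$ and $r=0$, applied in each variable, gives
\[
4\pi^2\av{m|\nabla w|^2}\le\av{m|\nabla^2w|^2}-\frac1{12}\sum_i\av{m\,w_{x_i}^4}.
\]
Hence $\nabla w\equiv0$.

(ii) Taking $\xi=e^{-w/2}Dw$, we get $\av{m^{1/2}(Z_{xx}+\frac12v_x^2)}=0$. Therefore $\av{m^{1/2}w_xZ_x}\ge0$, which after integration by parts reads
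\begin{equation}\label{eq:half}
\av{m^{1/2}\big(w_{xx}^2+\tfrac1{12}w_x^4\big)}\le\av{m^{3/2}g'(m)w_x^2}\le4\pi^2\av{\big(\kappa m^{3/2}+(1-\kappa)m^{1/2}\big)w_x^2}.
\end{equation}
At any time when $m(\cdot,t)\not\equiv1$, we have $\int m^{1/2}<1$. Then \eqref{eq:Wirt}, with $n=\frac12$ and $r\in\{0,\frac12\}$, gives
\[
4\pi^2\int m^{1/2+2r}w_x^2<\int m^{1/2}\big(w_{xx}^2+\tfrac1{12}w_x^4\big).
\]
This contradicts \eqref{eq:half} unless $m\equiv1$.
\end{proof}

\begin{corollary}\label{crl:iff}
Suppose that either $f=-a\log m$ with $a>0$, or $d=1$ and $s\mapsto-sf'(s)$ is positive and concave. Then \eqref{eq:main} has a non-stationary periodic solution if and only if $f'(1)<-4\pi^2$. In that case, every $T>T_*$ is the minimal period of a solution.
\end{corollary}

\begin{proof}
A positive concave function on $(0,\infty)$ lies below its tangent at $1$, and this tangent is positive on $(0,\infty)$. So $0<-sf'(s)\le a(\kappa s+1-\kappa)$ for some $\kappa\in[0,1]$, with $\kappa=0$ in the logarithmic case. If $a\le4\pi^2$, Theorem \ref{thm:Liouville} applies. The same bound gives Assumption \ref{hyp} and $f(m)/m^2\to0$. So Theorem \ref{thm:main} applies if $a>4\pi^2$.
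\end{proof}

\begin{remark}
For $d=1$ the corollary covers $f=-bm^\alpha$ with $b>0$ and $0<\alpha\le1$. Some global condition on $f$ is necessary. Indeed, for $\alpha>2/d$, Proposition \ref{prp:conc} gives periodic solutions for every $b>0$.
\end{remark}

\section{A criterion for the existence of moving plane waves}\label{sec:criterion}

In this section, we drop the condition on $f'(1)$ and decide exactly when moving plane waves exist. The profiles with $\beta=0$ are the periodic stationary solutions on the line. We put
\[
\mu_0(p,q)=\av{M_{p,q,0}},\qquad\ell_*=\inf\{\ell(p,q,0):\ p<q,\ \mu_0(p,q)=1\}.
\]
Thus $\ell_*$ is the infimum of the wavelengths of stationary patterns with mean density one.

\begin{theorem}\label{thm:criterion}
Suppose that Assumption \ref{hyp} holds. There is a moving plane wave with wavelength $L=1/|k|$ if and only if $\ell_*<L$. In particular, \eqref{eq:main} has a moving plane wave if and only if $\ell_*<1$.
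\end{theorem}

\begin{proof}
We first compare two different profiles $M_1=M_{p_1,q_1,\beta_1}$ and $M_2=M_{p_2,q_2,0}$, where $\beta_1\ge0$ and $p_2\le p_1<q_1\le q_2$. Let $\ell_1,\ell_2$ be their periods. By strict convexity, the corresponding functions \eqref{eq:P} satisfy $P_1<P_2$ on $(p_1,q_1)$. So \eqref{eq:levels} gives
\begin{align}
\ell_2\big(\av{M_2}-p_1\big)&<\ell_1\big(\av{M_1}-p_1\big)\qquad\text{if }q_1=q_2,\label{eq:comp1}\\
\ell_2\big(q_1-\av{M_2}\big)&<\ell_1\big(q_1-\av{M_1}\big)\qquad\text{if }p_1=p_2.\label{eq:comp2}
\end{align}
Let $p_1<1<q_1$. By \eqref{eq:comp1} and Lemma \ref{lem:smallp},
\begin{equation}\label{eq:F1}
\mu_0(p,q_1)<1\qquad\text{for all small }p.
\end{equation}
Moreover, there is $q^*>q_1$ such that
\begin{equation}\label{eq:F2}
\mu_0(p,q^*)>1\qquad\text{for all }p\in[p_1,1].
\end{equation}
Indeed, for $\beta=0$ the quotient $P(s)/(s(s-p))=2(G[p,q]-G[p,s])$ decreases in $s$. Comparing it with its value at $s=1$, we see that $\int_p^q(s-1)P^{-1/2}ds$ is at least a positive multiple of $\int_p^q(s-1)(s(s-p))^{-1/2}ds$. The last integral tends to infinity with $q$, uniformly for $p\in[p_1,1]$.

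Suppose that $M_1$ is the density of a moving plane wave, so that $\beta_1>0$, $\ell_1=L$ and $\av{M_1}=1$. By \eqref{eq:F1}, \eqref{eq:F2} and continuity, there is $M_2$ as above with $\av{M_2}=1$ and with $p_1=p_2$ or $q_1=q_2$. Then \eqref{eq:comp1} or \eqref{eq:comp2} gives $\ell_*\le\ell_2<L$.

Conversely, let $\ell_*<L$. Choose $M_1=M_{p_1,q_1,0}$ with $\av{M_1}=1$ and $\ell_1<L$. Then $\beta(p_1,q_1)>0$. Suppose that there is no moving plane wave with wavelength $L$. By Lemma \ref{lem:reduction}, $\mu(p,q)\ne1$ wherever $p<q$ and $\beta(p,q)>0$.

If $\mu(p_1,q_1)>1$, we decrease $p$ until $\beta(p,q_1)$ first vanishes, which happens by Lemma \ref{lem:smallp}. There we obtain $M_2$ with $\ell_2=L$ and $\av{M_2}\ge1$. This contradicts \eqref{eq:comp1}.

If $\mu(p_1,q_1)<1$, we follow the segment from $(p_1,q_1)$ to $(p_1,q^*)$, and then the segment to $(1,q^*)$. Since $\mu(1,q^*)>1$, the function $\beta$ vanishes on this path. At its first zero we obtain a profile with $\beta=0$, period $L$ and mean at most $1$. This contradicts \eqref{eq:comp2} on the first segment, and \eqref{eq:F2} on the second.
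\end{proof}

\section{Existence of standing waves}\label{sec:standing}

The solutions found so far are stationary in a moving frame. In this section, we construct solutions that are not. We take $d=1$, since solutions on $\Tt$ are also solutions on $\Tt^d$, and we impose the symmetries
\begin{equation}\label{eq:sym}
m(-x,t)=m(x,t)=m\big(x+\tfrac12,t+\tfrac T2\big).
\end{equation}
Minimization among symmetric loops was used for first-order systems in \cite{CC21}.

\begin{theorem}\label{thm:standing}
Suppose that $f$ is strictly decreasing, $f'(1)<-4\pi^2$, and $|f(m)|\le C(1+m^\alpha)$ for some $0<\alpha<2$. Then, for every sufficiently large $T$, system \eqref{eq:main} has a solution with minimal period $T$ that satisfies \eqref{eq:sym}.

If every stationary solution of spatial period $1/2$ is constant, then the same holds for every $T>\overline T$.
\end{theorem}

\begin{proof}
Adding a constant to $f$, we assume that $g(0+)=0$. Let $\mathcal K$ be the set of positive continuous functions $m\in H^1(\Tt\times\Rr/T\Zz)$ that satisfy \eqref{eq:sym} and $\int m\,dx=1$. For $m\in\mathcal K$ we put
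\[
J=-\int_0^xm_t\,dy,\qquad\mathcal I(m)=\av{\frac{J^2+m_x^2}{2m}},\qquad\mathcal A(m)=\mathcal I(m)-\av{G(m)}.
\]
We define $\mathcal A_N$ in the same way, with $g$ replaced by $g_N=\min\{g,N\}$.

\emph{Step 1: the truncated problem.} Let $V$ be continuous and have the symmetries \eqref{eq:sym}. By the Krein--Rutman theorem (see \cite{He91}), there is a unique $\Hh\in[\min V,\max V]$ for which the two equations \eqref{eq:HC}, with $V$ in place of $g(m)$, have positive $T$-periodic solutions $\phi,\psi$. These are unique up to constant factors. Hence, after normalization, $m_V=\phi\psi$ belongs to $\mathcal K$.

The function $u=-2\log\phi$ solves $-u_t-u_{xx}+\frac12u_x^2=\Hh-V$. We multiply by $m\in\mathcal K$ and use $\av{Jm_x/m}=\av{m_t\log m}=0$ to get
\begin{equation}\label{eq:dual}
\mathcal I(m)-\av{Vm}+\Hh=\av{\frac{(J+m_x+mu_x)^2}{2m}}.
\end{equation}
Since $J+m_x+mu_x$ is odd in $x$, it vanishes if and only if $m$ solves the Fokker--Planck equation. This happens if and only if $m=m_V$. So $m_V$ is the unique minimizer of $\mathcal I(m)-\av{Vm}$ on $\mathcal K$.

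Take $V=g_N(m)$. Since $g_N$ is nondecreasing, it follows that $\mathcal A_N(m_V)\le\mathcal A_N(m)$, with equality only if $m_V=m$. By Harnack's inequality and parabolic estimates, the functions $m_V$ with $0\le V\le N$ are bounded in every $W^{2,1}_r$, $r<\infty$, and bounded away from zero. Hence $\mathcal A_N$ has a minimizing sequence with these bounds. By lower semicontinuity it has a minimizer $m$, and $m=m_V$ with $V=g_N(m)$.

\emph{Step 2: removing the truncation.} Here the constants do not depend on $N$. We have $\max_xm\le1+(\int m_x^2/m\,dx)^{1/2}$, and so $\av{m^3}\le2+4\mathcal I(m)$. From $\mathcal A_N(m)\le\mathcal A_N(1)\le0$ we get $\mathcal I(m)\le C(1+\av{m^{1+\alpha}})$. Since $\alpha<2$, it follows that $\av{m^3}\le C$.

Thus $V$ is bounded in $L^{3/\alpha}$, and $0\le\Hh\le\av{Vm}\le C$ by \eqref{eq:dual}. In one space dimension, the parabolic Harnack inequality holds uniformly for potentials bounded in $L^r$ with $r>3/2$ \cite{AS67}. By periodicity, $\max\phi\le C\min\phi$ and $\max\psi\le C\min\psi$. Therefore $m\le C$. For large $N$, then, $m$ solves \eqref{eq:main}. Moreover, given $\tilde m\in\mathcal K$, we have $\mathcal A(m)\le\mathcal A(\tilde m)$ for large $N$.

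\emph{Step 3: $m$ is not $\frac12$-periodic in $x$.} For smooth positive even probability densities $\rho$ on $\Tt$, let $\mathcal E(\rho)=\int\big(\rho'^2/(2\rho)-G(\rho)\big)$. Let $e_1$ be the infimum of $\mathcal E$, and let $e_2$ be its infimum over $\frac12$-periodic densities. Both are finite by the estimates in Step 2. Testing with $1+\epsi\cos2\pi x$ gives $e_1<\mathcal E(1)$. Furthermore,
\[
\mathcal E(\rho(2\,\cdot))=\mathcal E(\rho)+\frac32\int\frac{\rho'^2}\rho.
\]
If $e_2=e_1$, this identity forces a minimizing sequence for $e_2$ to satisfy $\int\rho'^2/\rho\to0$. That would give $e_1=\mathcal E(1)$. Hence $e_1<e_2$.

Fix $\rho$ with $\mathcal E(\rho)<e_2$. Let $\tilde m\in\mathcal K$ alternate between $\rho$ and $\rho(\cdot+\frac12)$, with linear interpolation on two time intervals of unit length. For large $T$,
\[
\mathcal A(m)\le\mathcal A(\tilde m)\le\mathcal E(\rho)+C/T<e_2.
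\]
So $m$ is not $\frac12$-periodic in $x$.

Under the additional hypothesis, let $T>\overline T$, and suppose that $m$ is $\frac12$-periodic in $x$. Every time slice of $m$ is then an element of $\mathcal K$, so minimality forces $J\equiv0$. Thus $m$ is stationary, and $m\equiv1$. However, $\tilde m=1+\epsi\cos(2\pi x)\cos(2\pi t/T)$ satisfies
\[
\mathcal A(\tilde m)-\mathcal A(1)=\frac{\epsi^2}8\big(T^{-2}+4\pi^2-a\big)+o(\epsi^2)<0
\]
for small $\epsi$, a contradiction.

\emph{Step 4: the minimal period.} By Step 3 and \eqref{eq:sym}, $m$ is not $T/2$-periodic in $t$. So it is non-stationary, and its minimal period is $T/n$ with $n$ odd. If $n\ge3$, then $m(x,t/n)$ belongs to $\mathcal K$. This change divides the positive term $\av{J^2/(2m)}$ by $n^2$ and preserves the other terms of $\mathcal A_N$, contrary to minimality. Hence $n=1$.
\end{proof}

\begin{remark}
Theorem \ref{thm:Liouville}(ii), applied to $f/4$, shows that the additional hypothesis holds when $-sf'(s)$ is positive and concave and $a\le16\pi^2$. For example, let $f=-am$ with $4\pi^2<a\le16\pi^2$. Then every $T>\overline T$ is the minimal period both of a traveling wave and of a standing wave. The standing waves also solve the Neumann problem on $(0,\frac12)$.
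\end{remark}

\end{document}
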